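\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\En}{\mathcal{E}_n}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Bernstein's limit theorem for an arbitrary compact subset of $\R^d$}\\[3ex]
{\bf Abstract}
\end{center}

We find the exact asymptotics of the best uniform polynomial approximation of $|x-x_0|^\al$, and of functions with power singularities along hypersurfaces or other zero sets, on an arbitrary compact subset of $\R^d$. In every dimension the limit is the univariate Bernstein constant multiplied by a factor determined by the Siciak extremal function of the set.

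\section{Introduction and the main results}

For a nonempty compact set $E\subset\R^d$ and a continuous function $f:E\to\R$, put
$$\En(f,E):=\inf_{p\in\PP_n}\|f-p\|_E,$$
where $\PP_n$ consists of the real polynomials of total degree at most $n$ and $\|\cdot\|_E$ is the supremum norm on $E$. Bernstein \cite{ber1,ber2} showed that for $\al>0$ the limit
$$\sigma_\al:=\lim_{n\to\infty}n^\al\En(|x|^\al,[-1,1])$$
exists, and that it is positive unless $\al$ is an even integer. Moreover, $\sigma_\al=\sigma(|t|^\al)$, where
$$\sigma(\varphi):=\inf\{\|\varphi-F\|_\R:\ F\mbox{ is entire of exponential type at most }1\}.$$

For $E\subset\R$ and an interior point $x_0$ of $E$, the Vasiliev--Totik theorem \cite{vas}, \cite[Theorem 10.5]{tot} gives
\begin{equation}\label{vt}
\lim_{n\to\infty}n^\al\En(|x-x_0|^\al,E)=\sigma_\al(\pi\om_E(x_0))^{-\al},
\end{equation}
where $\om_E$ is the equilibrium density. A formula of this type is asserted in \cite{vas} for other points as well; its status is discussed in \cite[Chapter 10]{tot}. Andrievskii \cite{and09,and18} determined when the order $n^{-\al}$ occurs. If $E\subset\R$ is non-polar, $x_0\in E$, and $\al$ is not an even integer, it occurs if and only if the Green function $g$ of $\overline\C\setminus E$ satisfies
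\begin{equation}\label{lip}
\sup_{z\in\C\setminus E}\frac{g(z)}{|z-x_0|}<\infty .
\end{equation}
For the relation of (\ref{lip}) to Bernstein's inequality at $x_0$, see \cite{and19,knt}.

In several variables, Ganzburg \cite{gan82} proved limit theorems for centrally symmetric convex bodies; further references are in \cite{gan21}. We know of no counterpart of (\ref{vt}) or (\ref{lip}) for general sets with $d>1$, where the conformal mappings used in \cite{and18} are not available. The aim of this paper is to compute the limit for every compact set in every dimension.

Let
$$V(z)=V_E(z):=\sup\Big\{\frac1n\log|p(z)|:\ n\in\N,\ \deg p\le n,\ \|p\|_E\le1\Big\},\quad z\in\C^d,$$
be the Siciak extremal function of $E$ (see \cite{kli}); here $p$ runs over complex polynomials. We do not regularize $V$. It is lower semicontinuous, takes values in $[0,\infty]$, and vanishes exactly on $E$. For $x_0\in E$ put
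$$\la_E(x_0):=\limsup_{z\to x_0,\ z\notin\R^d}\frac{|\Im z|}{V(z)},$$
where $|\cdot|$ is the Euclidean norm and $1/\infty=0$. Also put
$$\Om(x_0)=\Om_E(x_0):=\{v\in\R^d:\ |v\cdot\nabla p(x_0)|\le n\|p\|_E\mbox{ for all }n\in\N,\ p\in\PP_n\}.$$
These quantities are closely related to the Baran and Markov metrics of \cite{bar,blw,blmr}.

\begin{theor}\label{th1}
For every compact $E\subset\R^d$, every $x_0\in E$ and every $\al>0$,
$$\lim_{n\to\infty}n^\al\En(|x-x_0|^\al,E)=\sigma_\al\,\la_E(x_0)^\al=\sigma_\al\max_{v\in\Om(x_0)}|v|^\al .$$
\end{theor}

The set may be irregular, nowhere dense, or pluripolar. For $\al$ not an even integer we obtain a dichotomy. The error has exact order $n^{-\al}$ if Bernstein's inequality $|\partial_vp(x_0)|\le Cn\|p\|_E$ holds in at least one direction $v\ne0$, and it is $o(n^{-\al})$ otherwise.

If $d=1$ and $E$ is non-polar, then $V=g$ off $E$. In the upper half-plane $g(z)/\Im z=\int|t-z|^{-2}d\nu(t)$ with a positive measure $\nu$ on $\R$, so Fatou's lemma and monotone convergence give
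$$1/\la_E(x_0)=\lim_{y\to0+}g(x_0+iy)/y.$$
By Harnack's inequality and the monotonicity of $g(x+iy)$ in $|y|$, this limit is finite exactly when (\ref{lip}) holds. Thus Theorem \ref{th1} contains both (\ref{vt}) and Andrievskii's criterion.

Here are two examples with $d\ge2$. If $E$ is a shell $\{r\le|x|\le1\}$, $0\le r\le1$, the limit is $\sigma_\al$ at every point. Indeed, linear polynomials show that $|v|\le1$ on $\Om(x_0)$, and Bernstein's inequality on the ellipse $x_0\cos t+v\sin t$ shows that every unit vector $v\perp x_0$ is in $\Om(x_0)$. If $E$ is a product of compact sets $E_j\subset\R$, then $V(z)=\max_jV_{E_j}(z_j)$, whence $\la_E(x)^2=\sum_j\la_{E_j}(x_j)^2$.

Theorem \ref{th1} is a special case of a result on piecewise smooth functions. We call $\Phi:\R^m\to\R$ a {\it model of order} $\al$ if either $\Phi(w)=|w|^\al$, or $m=1$ and $\Phi(t)=c_+t_+^\al+c_-t_-^\al$ with real $c_\pm$. Put $\sigma_\Phi:=\sigma(\varphi)$, where $\varphi(t):=\Phi(t,0,\ldots,0)$. This number is finite: by Taylor's formula, $\varphi-\varphi*\rho$ is bounded if $\hat\rho\in C_0^\infty(-1,1)$ equals $1$ near $0$.

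\begin{theor}\label{th2}
Let $E\subset\R^d$ be compact, $\al>0$, and $f:E\to\R$. Suppose that for each $x_0\in E$ we are given a representation
$$f=f_0+a\,\Phi(q)\quad\mbox{on }E\mbox{ near }x_0,$$
where $\Phi$ is a model of order $\al$, the real functions $f_0,a$ and the $\R^m$-valued map $q$ are $C^\infty$ near $x_0$, and $q(x_0)=0$. All these data may depend on $x_0$. Put
$$\kappa(x_0):=\sigma_\Phi\,|a(x_0)|\max_{v\in\Om(x_0)}|Dq(x_0)v|^\al .$$
Then
$$\lim_{n\to\infty}n^\al\En(f,E)=\sup_{x_0\in E}\kappa(x_0)<\infty .$$
\end{theor}

At points where $f$ is smooth one takes $a=0$. The theorem applies, for instance, to $|q|^\al$ for any smooth map $q$ and to the maximum of two smooth functions. The zero set of $q$ may be singular and may meet the boundary of $E$ in any manner. Some restriction on $\Phi$ is necessary: in Section 4 we show that the limit can fail to exist for other homogeneous functions.

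The next consequence treats singularities on the edge of $E$, such as $x^\beta$ on a subset of $[0,1]$ or $(1-|x|^2)^\beta$ on a subset of the unit ball.

\begin{theor}\label{th3}
Let $q$ be a real polynomial which is nonnegative on a compact set $E\subset\R^d$ and has a zero there. Then for $\beta>0$,
$$\lim_{n\to\infty}n^{2\beta}\En(q^\beta,E)=\sigma_{2\beta}\sup_{x_0\in E,\ q(x_0)=0}\ \limsup_{z\to x_0,\ z\notin E}\Big(\frac{|\Im\sqrt{q(z)}|}{V(z)}\Big)^{2\beta}.$$
\end{theor}

The method also gives the asymptotically sharp Jackson constant of any compact subset of the line. For an interval this is due to Nikolskii and Bernstein (see \cite{tim}). Let $W^r$ be the class of real functions on $\R$ whose derivative of order $r-1$ has Lipschitz constant at most $1$, and let $K_r:=\frac4\pi\sum_{j\ge0}(-1)^{j(r+1)}(2j+1)^{-r-1}$ be the Favard constant.

\begin{theor}\label{th4}
For every compact $E\subset\R$ and $r\in\N$,
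$$\lim_{n\to\infty}n^r\sup_{f\in W^r}\En(f,E)=K_r\sup_{x\in E}\la_E(x)^r .$$
\end{theor}

The upper estimates combine two standard tools, H\"ormander's $\bar\partial$-estimate and decomposition into Gaussian wave packets. For the lower estimates we magnify $E$ by the factor $n$, as Bernstein did. For a general set the rescaled polynomials need not form a normal family, and $E$ need not contain any curve to which they could be restricted. We therefore pass to a limit of their graphs and show that a part of it, lying over a half-plane, obeys a maximum principle. This step is inspired by Rossi's local maximum principle \cite{ros} and by the theory of analytic multifunctions \cite{slo}.

\section{Auxiliary results}

For $z=x+iy$ and $w$ in $\C^d$ we write $z\cdot w:=\sum z_jw_j$ and $z^2:=z\cdot z$. We abbreviate ``plurisubharmonic'' to ``psh'' and denote the Chebyshev polynomials by $T_k$. Positive constants $C,c$ do not depend on $n$, and $O(n^{-\infty})$ means $O(n^{-k})$ for every $k$.

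By the definition of $V$,
\begin{equation}\label{bw}
|p(z)|\le Ce^{nV(z)}\quad\mbox{if }\deg p\le n\mbox{ and }\|p\|_E\le C.
\end{equation}
Let $p\in\PP_n$, $\|p\|_E\le1$, and write $p(z)=\cos\theta$. Applying (\ref{bw}) to $T_k\circ p$ and letting $k\to\infty$, we get $|\Im\theta|\le nV(z)$. Hence
\begin{equation}\label{sinh}
|\Im p(z)|\le\sinh(nV(z)).
\end{equation}
For linear $p$ this yields
\begin{equation}\label{lin}
|\Im z|\le CV(z),\quad|\Im z|\le1 .
\end{equation}
Therefore, for $x_0\in E$,
$$\|\xi\|_{x_0}:=\limsup_{z\to x_0,\ z\notin\R^d}\frac{|\xi\cdot\Im z|}{V(z)},\quad\xi\in\R^d,$$
is a seminorm.

Let $\mathcal V$ be the family of finite maxima of the functions $\frac1n\log^+|p|$ with $\deg p\le n$ and $\|p\|_E\le1$. Its members are continuous and psh, vanish on $E$, and have supremum $V$. By compactness, a continuous function which is less than $V$ on a compact set is less than some $\tilde V\in\mathcal V$ on that set.

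\begin{lem}\label{l1}
Let $B\subset\C^d$ be an open ball and let $u$ be continuous and psh in $\C^d$. If $u\le V$ on $\partial B\cup(E\cap B)$, then $u\le V$ in $B$.
\end{lem}
{\bf Proof}. Given $\ve>0$, choose $\tilde V\in\mathcal V$ with $u-\ve<\tilde V$ on $\partial B$. The function equal to $\max(u-\ve,\tilde V)$ in $B$ and to $\tilde V$ elsewhere is psh, is at most $\log^+|z|+C$, and vanishes on $E$. The Siciak--Zakharyuta theorem \cite[Theorem 5.1.7]{kli}, valid for every compact set, says that any such function is at most $V$. Let $\ve\to0$. \hfill$\Box$

\begin{lem}\label{l2}
Let $0\in E$ and let $\Xi$ be a compact subset of $\{\xi:\|\xi\|_0<1\}$. There are $\delta,c,C>0$ with the following property. For all large $n$, all $\xi\in\Xi$, and all $b\in\R^d$ with $|b|\le\delta$, there is a complex polynomial $P$ of degree at most $n$ such that
$$|P-W|+|\nabla(P-W)|\le Ce^{-cn}\ \mbox{ on }E,\qquad W(z):=e^{in\xi\cdot z-n(z-b)^2}.$$
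\end{lem}
{\bf Proof}. Using (\ref{lin}) and a sufficiently fine finite net in $\Xi$, we find $\theta\in(0,1)$ and $r>0$ such that
$$u(z):=\max_{\xi\in\Xi}|\xi\cdot y|+2|y|^2\le\theta V(z),\quad|z|\le2r .$$
Hence there is $\tilde V\in\mathcal V$ such that $u(z)-|z|^2+r^2/2<\theta\tilde V(z)$ on the shell $S:=\{r\le|z|\le2r\}$. Put $c:=r^2/8$ and take $\delta\le r/2$ so small that $|(z-b)^2-z^2|\le r^2/4$ for $z\in S$, $|b|\le\delta$. Since $-\Re z^2=2|y|^2-|z|^2$, we have
$$|W|\le e^{n\theta\tilde V-2cn}\quad\mbox{on }S.$$

Fix a smooth $\chi$, $0\le\chi\le1$, supported in $\{|z|<2r\}$ and equal to $1$ on $\{|z|\le r\}$. By H\"ormander's theorem \cite[Theorem 4.4.2]{hor}, the equation $\bar\partial\psi=W\bar\partial\chi$ has a solution with
$$\int_{\C^d}\frac{|\psi|^2e^{-2n\theta\tilde V}}{(1+|z|^2)^2}\le\int_{\C^d}|W\bar\partial\chi|^2e^{-2n\theta\tilde V}\le Ce^{-4cn}.$$
The function $P:=\chi W-\psi$ is entire, and $|P|^2(1+|z|)^{-2n\theta-4}$ is integrable. Thus $P$ is a polynomial of degree at most $n\theta+2$, which is at most $n$ for large $n$.

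At real points with $|x|\ge r$ we have $\frac1n\log|W|\le-2c$. Consequently, $E$ has a bounded neighborhood $D$ in $\C^d$, independent of $n,\xi,b$, in which $\tilde V\le c$ and $(1-\chi)|W|\le e^{-cn}$. The holomorphic function $P-W=(\chi-1)W-\psi$ therefore has norm at most $Ce^{-cn}$ in $L^2(D)$. Cauchy's estimates complete the proof. \hfill$\Box$

One inclusion in the next lemma is a form of Baran's inequality \cite{bar}.

\begin{lem}\label{l3}
For $x_0\in E$, the set $\Om(x_0)$ is compact and convex, and
$$\max_{v\in\Om(x_0)}\xi\cdot v=\|\xi\|_{x_0},\qquad\max_{v\in\Om(x_0)}|v|=\la_E(x_0).$$
\end{lem}
{\bf Proof}. Let $x_0=0$. By the Hahn--Banach theorem, $\|\cdot\|_0$ is the support function of the compact convex set
$$\Om':=\{v:\ |\xi\cdot v|\le\|\xi\|_0\mbox{ for all }\xi\}.$$
If $p\in\PP_n$, then $\Im p(z)=\nabla p(0)\cdot y+o(|y|)$ as $z\to0$. So (\ref{sinh}) and (\ref{lin}) give $\|\nabla p(0)\|_0\le n\|p\|_E$, and hence $\Om'\subset\Om(0)$.

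Conversely, let $\|\xi\|_0<1$. Apply Lemma \ref{l2} with $b=0$, and let $p\in\PP_n$ coincide with $\Im P$ on $\R^d$. Then $\|p\|_E\le1+o(1)$ and $\nabla p(0)=n\xi+o(1)$. It follows that $|\xi\cdot v|\le1$ for $v\in\Om(0)$, and hence $\Om(0)\subset\Om'$.

The last assertion follows because $\la_E(0)=\max_{|\xi|=1}\|\xi\|_0$, by compactness of the unit sphere. \hfill$\Box$

\begin{lem}\label{l4}
Let $x_0\in E$ and let $q$ be a $C^\infty$ map into $\R^m$, defined near $x_0$, with $|Dq(x_0)v|<1$ for all $v\in\Om(x_0)$. Then $x_0$ has a neighborhood $D$ in $\R^d$ such that
$$\En(\chi F(nq),E)=O(n^{-\infty})$$
whenever $\chi\in C_0^\infty(D)$ and $F(w)=\langle\nu(\tau),e^{i\tau\cdot w}\rangle$ are real functions and $\nu$ is a distribution supported in $\{|\tau|\le1\}$. For fixed $\chi$, the estimate is uniform over $F(w)=\cos(\tau\cdot w+\beta)$ with $|\tau|\le1$, $\beta\in\R$.
\end{lem}
{\bf Proof}. Let $x_0=0$. By Lemma \ref{l3}, the set $\{Dq(0)^T\tau:|\tau|\le1\}$ has a compact neighborhood $\Xi\subset\{\|\xi\|_0<1\}$. Take $\delta$ from Lemma \ref{l2}. Choose $\eta>0$ and a ball $D\subset\{|x|<\delta/2\}$ about $0$ so small that
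$$|Dq(x)^T\tau-\xi|\ge c(1+|\xi|),\quad x\in D,\ |\tau|\le1+\eta,\ \xi\notin\Xi .$$
The Fourier transform of $u_n:=\chi F(nq)$ satisfies
$$\hat u_n(n\xi)=\Big\langle\nu(\tau),\int\chi(x)e^{in(\tau\cdot q(x)-\xi\cdot x)}dx\Big\rangle .$$
For $\xi\notin\Xi$ and $|\tau|\le1+\eta$, repeated integration by parts shows that the integral and each of its $\tau$-derivatives are $O((n+n|\xi|)^{-k})$ for every $k$. Since $\nu$ has finite order, the same holds for $\hat u_n(n\xi)$. Thus, uniformly on $\R^d$,
\begin{equation}\label{four}
u_n(x)=\Big(\frac n{2\pi}\Big)^d\int_\Xi\hat u_n(n\xi)e^{in\xi\cdot x}d\xi+O(n^{-\infty}).
\end{equation}
Note that $u_n$ and $\hat u_n$ are bounded by a power of $n$.

Multiply (\ref{four}) by
$$\Theta_n(x):=\Big(\frac n\pi\Big)^{d/2}\int_{|b|\le\delta}e^{-n(x-b)^2}db .$$
We have $0\le\Theta_n\le1$, and $1-\Theta_n$ is exponentially small in $D$. So the left-hand side changes by $O(n^{-\infty})$. The main term on the right becomes an integral of the functions $W$ of Lemma \ref{l2} against a measure whose total variation is at most a power of $n$. The distance to the complex polynomials of degree at most $n$ is a continuous seminorm on $C(E)$, so by Lemma \ref{l2} it is $O(n^{-\infty})$ for this integral. Taking real parts, we obtain the assertion. All estimates are uniform when $\nu$ is a measure of total variation at most $1$. \hfill$\Box$

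The following lemma is the main step. Put $e_1:=(1,0,\ldots,0)$.

\begin{lem}\label{l5}
Let $0\in E$ and $e_1\in\Om(0)\subset\{|v|\le1\}$. Let $\Psi:\R^d\to\R$ be continuous and of at most polynomial growth. Suppose that polynomials $P_n\in\PP_n$, given for infinitely many $n$, satisfy
$$|P_n(w)|\le C(1+|w|)^N,\quad w\in nE,$$
with some $N\in\N$, and that for every $R>0$,
$$\limsup_{n\to\infty}\ \sup_{w\in nE,\ |w|\le R}|P_n(w)-\Psi(w)|\le M .$$
Then $\sigma(\varphi)\le M$, where $\varphi(t):=\Psi(te_1)$.
\end{lem}
{\bf Proof}. Put $U_n(w):=nV(w/n)$. By scaling, Lemma \ref{l1} holds with $U_n$ and $nE$ in place of $V$ and $E$.

{\it Step 1. Growth of $P_n$.} We claim that for every $\eta>0$ and all large $n$,
\begin{equation}\label{grow}
|P_n(w)|\le C_\eta(1+|w|)^Ne^{(1+\eta)U_n(w)},\quad w\in\C^d,\ |w|\le n .
\end{equation}
Let $l$ be the largest odd integer not exceeding $\eta n/(dN)$. The polynomial $S(t):=T_l(t)/(lt)$ satisfies $|S(t)|\le2/(1+l|t|)$ on $[-1,1]$, and $|S|\ge1$ on the imaginary axis. Choose $\rho$ with $E\subset\{|x|\le\rho-1\}$, fix $w$, and put
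$$Q(z):=\prod_{j=1}^dS\Big(\frac{z_j-\Re w_j}{\rho n}\Big)^N .$$
Then $\deg Q\le\eta n$, $|Q(w)|\ge1$, and $|Q(z)|\le C_\eta(1+|z-\Re w|)^{-N}$ on $nE$. Hence $|P_nQ|\le C_\eta(1+|w|)^N$ on $nE$, and (\ref{bw}) gives (\ref{grow}).

{\it Step 2. The limit set.} Let $X\subset\C^d\times\C\times\R$ consist of all limits $(w,\om,s)$ of triples $(w_n,P_n(w_n),U_n(w_n))$, as $n\to\infty$ along arbitrary subsequences. Let $X_0\subset X$ consist of the limits obtained with $w_n\in nE$. Both sets are closed. Lemma \ref{l3} gives $\la_E(0)=\|e_1\|_0=1$. Together with (\ref{grow}), this shows that for every $\eta>0$,
\begin{equation}\label{onX}
s\ge|\Im w|,\qquad|\om|\le C_\eta(1+|w|)^Ne^{(1+\eta)s}\qquad\mbox{on }X .
\end{equation}
On $X_0$, the coordinates $w$ and $\om$ are real, $s=0$, and $|\om-\Psi(w)|\le M$. Define
$$Z:=\{(\zeta,\om)\in\C^2:(\zeta e_1,\om,\Im\zeta)\in X\},\quad Z_0:=\{(t,\om):(te_1,\om,0)\in X_0\}.$$
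Then $Z_0\subset Z$, and $\Im\zeta\ge0$ on $Z$.

Write $w=(w_1,w')$ and consider, for $R>0$, the pluriharmonic function
$$H_R(w):=\Im w_1-\frac1{4R}\Re(w'\cdot w').$$
If $|w|\le R$, then $|\Im w|-\Im w_1\ge|\Im w'|^2/(2R)$, and so $|\Im w|-H_R(w)\ge|w'|^2/(4R)$. Therefore, at points of $X$ with $|w|\le R$,
\begin{equation}\label{peak}
s\ge H_R(w),\quad\mbox{with equality only if }w'=0\mbox{ and }(w_1,\om)\in Z .
\end{equation}

{\it Step 3. There is a point $(\zeta_0,\om_0)\in Z$ with $\Im\zeta_0>0$.} We argue as in the proof of Hopf's lemma. Assume that there is no such point, and put $H(w):=\Im w_1-\Re(w\cdot w)$. By (\ref{peak}), at points of $X$ with $|w|=1$ the equality $s=H_1(w)$ is possible only for $w=\pm e_1$, where $H=-1$. Closed subsets of $X$ on which $w$ and $s$ are bounded are compact, by (\ref{onX}). Hence $s-H_1$ has a positive lower bound on the part of $X$ where $|w|=1$ and $H\ge0$. It follows that for some $\delta>0$ the function $u:=H_1+\delta H$ satisfies $u(w)<s$ at all points of $X$ with $|w|=1$.

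Then $u<U_n$ on the sphere $|w|=1$ for all large $n$. Otherwise (\ref{grow}) would produce a point of $X$ with $|w|=1$ and $s\le u(w)$. Fix one such $n$. Since $U_n$ is lower semicontinuous, $u(w-b)\le U_n(w)$ on the sphere for all small $b\in\R^d$. The same inequality holds on $nE$, because $u\le0$ on $\R^d$. By Lemma \ref{l1} it holds in the unit ball. Taking $w=b+iy$ with small $b$ and $y$, we get
$$U_n(b+iy)\ge u(iy)\ge(1+\delta)y_1 .$$
As $V(\bar z)=V(z)$, this means that $V(z)\ge(1+\delta)|\Im z_1|$ near $0$, which contradicts $\|e_1\|_0=1$.

{\it Step 4. A maximum principle on $Z$.} For $R>|\zeta_0|$ consider the compact set
$$\Gamma_R:=\{(\zeta,\om)\in Z:|\zeta|=R\}\cup\{(t,\om)\in Z_0:|t|\le R\}.$$
We claim that if $J(\zeta,\om)=k_1(\zeta)\om+k_0(\zeta)$ with entire $k_0,k_1$, then
\begin{equation}\label{max1}
|J(\zeta_0,\om_0)|\le\max_{\Gamma_R}|J| .
\end{equation}
Put $G:=\log(1+|J|)$ and $G_0:=G(\zeta_0,\om_0)\ge0$. For $0<\ve\le1/4$ the function
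$$u_n(w):=H_R(w)+\ve G(w_1,P_n(w))$$
is continuous and psh. By (\ref{grow}) with $\eta=1$,
\begin{equation}\label{half}
u_n(w)\le C+U_n(w)/2,\quad|w|\le R,
\end{equation}
where $C$ is independent of $n$ and $\ve$.

Take a sequence $w_n$ which produces the point $(\zeta_0e_1,\om_0,\Im\zeta_0)$ of $X$. Then
$$c_n:=u_n(w_n)-U_n(w_n)\to\ve G_0 .$$
The function $u_n-c_n+1/n$ exceeds $U_n$ at $w_n$. By Lemma \ref{l1}, it also exceeds $U_n$ at a point $w_n^*$ which lies either on the sphere $|w|=R$ or in $nE\cap\{|w|<R\}$. By (\ref{half}), for large $n$ the numbers $U_n(w_n^*)$ are bounded by a constant independent of $\ve$. By (\ref{grow}), so are the numbers $|P_n(w_n^*)|$.

Passing to a subsequence, we obtain a point $(w^\ve,\om^\ve,s^\ve)$ of the closed set
$$(X\cap\{|w|=R\})\cup(X_0\cap\{|w|\le R\}),$$
bounded independently of $\ve$, for which
$$0\le s^\ve-H_R(w^\ve)\le\ve\,\big(G(w^\ve_1,\om^\ve)-G_0\big).$$
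The first inequality here is (\ref{peak}). Let $(w,\om,s)$ be a limit point as $\ve\to0$. Then $G(w_1,\om)\ge G_0$ and $s=H_R(w)$. By (\ref{peak}), $(w_1,\om)\in\Gamma_R$, and (\ref{max1}) follows.

Applying (\ref{max1}) to $J+t$ and letting $t\to+\infty$, we obtain the same inequality for $\Re J$ in place of $|J|$. Now let $h$ be continuous in the closed upper half-plane and harmonic inside. By Runge's theorem, applied to the translates $h(\zeta+i\ve)$, it is a uniform limit of real parts of polynomials on each closed half-disk. Hence, for entire $k_1$,
\begin{equation}\label{max2}
\Re(k_1(\zeta_0)\om_0)-h(\zeta_0)\le\max_{\Gamma_R}\big(\Re(k_1(\zeta)\om)-h(\zeta)\big).
\end{equation}

{\it Step 5. Duality.} For a complex-valued $\gamma\in C_0^\infty(1,\infty)$ put
$$k(\zeta):=\int\gamma(\tau)e^{i\tau\zeta}d\tau,\qquad\psi(t):=\Re k(t),\quad t\in\R .$$
There is $\eta>0$ such that, for every $j$,
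\begin{equation}\label{dec}
|k(\zeta)|\le C_j(1+|\zeta|)^{-j}e^{-(1+\eta)\Im\zeta},\quad\Im\zeta\ge0 .
\end{equation}
In (\ref{max2}) take $k_1(\zeta):=(\zeta-\zeta_0)(\zeta-\bar\zeta_0)k(\zeta)$, and let $h$ be the Poisson integral of the continuous, rapidly decreasing function
$$|t-\zeta_0|^2\big(\varphi(t)\psi(t)+M|\psi(t)|\big).$$
On $Z_0$ the number $\om$ is real and $|\om-\varphi(t)|\le M$, so that
$$\Re(k_1(t)\om)-h(t)=|t-\zeta_0|^2\big((\om-\varphi(t))\psi(t)-M|\psi(t)|\big)\le0 .$$
On $Z\cap\{|\zeta|=R\}$ the product $k_1(\zeta)\om$ tends to zero uniformly as $R\to\infty$, by (\ref{onX}) and (\ref{dec}), and so does $h$. Since $k_1(\zeta_0)=0$, inequality (\ref{max2}) gives
$$0\le h(\zeta_0)=\frac{\Im\zeta_0}\pi\int_\R(\varphi\psi+M|\psi|)\,dt .$$
Replacing $\gamma$ by $-\gamma$, we conclude that $|\int\varphi\psi|\le M\int|\psi|$.

The functions $\psi$ form a real linear subspace of $L^1(\R)$. By the Hahn--Banach theorem there is a real $b\in L^\infty(\R)$ with $|b|\le M$ such that $\int(\varphi-b)\psi=0$ for all of them. Using both $\gamma$ and $i\gamma$, we see that $\varphi-b$ annihilates every $k$ and every $\bar k$. Thus its Fourier transform is supported in $[-1,1]$. By the Paley--Wiener--Schwartz theorem, $\varphi-b$ coincides almost everywhere with an entire function $F$ of exponential type at most $1$. By continuity, $\|\varphi-F\|_\R\le M$. \hfill$\Box$

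\section{Proof of Theorems \ref{th1} and \ref{th2}}

We begin with the upper estimate in Theorem \ref{th2}. Fix $\ve>0$ and $x_0\in E$. Choose $\sigma'>\sigma_\Phi$ and $\mu>\max_{v\in\Om(x_0)}|Dq(x_0)v|$ such that
$$|a(x_0)|\sigma'\mu^\al<\kappa(x_0)+\ve .$$
Let $F_0$ be an entire function of exponential type at most $1$, real on $\R$, with $|\Phi(t,0,\ldots,0)-F_0(t)|\le\sigma'$ on $\R$. By the Phragm\'en--Lindel\"of principle, $|F_0(\zeta)|\le C(1+|\zeta|)^\al e^{|\Im\zeta|}$.

If $m=1$, put $F:=F_0$. If $m>1$, we may take $F_0$ even, and we put $F(w):=F_0(\sqrt{w^2})$. In this case
$$2\big(\Im\sqrt{w^2}\big)^2=|w^2|-\Re w^2\le2|\Im w|^2 .$$
In both cases $F$ is entire, $|\Phi-F|\le\sigma'$ on $\R^m$, and $|F(w)|\le C(1+|w|)^\al e^{|\Im w|}$. By the Paley--Wiener--Schwartz theorem, $F$ has the form required in Lemma \ref{l4}.

Put
$$f_n:=f_0+a\,(\mu/n)^\al F(nq/\mu).$$
By homogeneity of $\Phi$, in a small neighborhood $D$ of $x_0$, independent of $n$,
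$$|f-f_n|\le(\kappa(x_0)+\ve)n^{-\al}\quad\mbox{on }E\cap D .$$
Apply Lemma \ref{l4} to the map $q/\mu$, once with $F$ and once with the constant function $1$. After shrinking $D$, we get $\En(\chi f_n,E)=O(n^{-\infty})$ for every real $\chi\in C_0^\infty(D)$.

Cover $E$ by finitely many such neighborhoods $D_j$ of points $x_j$, with corresponding functions $f_{j,n}$. Take nonnegative $\chi_j\in C_0^\infty(D_j)$ whose sum is $1$ on $E$. Comparing $f$ with $\sum_j\chi_jf_{j,n}$, we find that
$$\limsup_{n\to\infty}n^\al\En(f,E)\le\max_j\kappa(x_j)+\ve .$$
Thus the upper limit is finite and does not exceed $\sup_E\kappa$.

It remains to show that
$$M:=\liminf_{n\to\infty}n^\al\En(f,E)\ge\kappa(x_0),\quad x_0\in E .$$
We may assume that $x_0=0$ and $\kappa(0)>0$. Put $A:=Dq(0)$. Subtracting from $f$ the Taylor polynomial of $f_0$ of degree $\lfloor\al\rfloor$, we may also assume that
\begin{equation}\label{tan}
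f(x)=a(0)\Phi(Ax)+o(|x|^\al),\quad x\to0,\ x\in E .
\end{equation}
Then $|f(x)|\le C|x|^\al$ on $E$. Let $p_n\in\PP_n$ be polynomials of best approximation to $f$, with $n$ restricted to a sequence along which $n^\al\En(f,E)\to M$.

For $\ve>0$, let $v_\ve$ maximize the positive definite form $|Av|^2+\ve|v|^2$ on $\Om(0)$. Then $v_\ve\ne0$, and $\Om(0)$ lies in a centered ellipsoid whose boundary contains $v_\ve$. Let $L$ be a linear map taking this ellipsoid onto the unit ball and $v_\ve$ to $e_1$. Directly from the definition, $\Om_{LE}(0)=L\,\Om_E(0)$. By (\ref{tan}), the hypotheses of Lemma \ref{l5} hold for the set $LE$ and
$$P_n(w):=n^\al p_n(L^{-1}w/n),\qquad\Psi(w):=a(0)\Phi(AL^{-1}w).$$
Since $\Psi(te_1)=a(0)\Phi(tAv_\ve)$, and $\sigma$ is invariant under the reflection $t\mapsto-t$, the lemma gives
$$M\ge\sigma_\Phi|a(0)|\,|Av_\ve|^\al .$$
As $\ve\to0$, we have $|Av_\ve|\to\max_{v\in\Om(0)}|Av|$. This proves Theorem \ref{th2}.

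Theorem \ref{th1} follows from Theorem \ref{th2} and Lemma \ref{l3}. At $x_0$ we take $f_0=0$, $a=1$, $q(x)=x-x_0$, $\Phi(w)=|w|^\al$, and at all other points we take $a=0$. \hfill$\Box$

\section{Proof of Theorems \ref{th3} and \ref{th4}, and an example}

{\bf Proof of Theorem \ref{th3}}. By homogeneity we may assume that $q\le1$ on $E$. Choose $l\in\N$ with $2l\ge\deg q$ and put
$$Y:=\{(z,s)\in\C^{d+1}:T_l(s)^2=q(z)\},\qquad E':=Y\cap(E\times\C).$$
Let $s_1,\ldots,s_{2l}$ be the roots of $T_l(s)^2=q(z)$, counted with multiplicity. For $z\in E$ they lie in $[-1,1]$, so $E'$ is a compact subset of $\R^{d+1}$.

The sum $\sum_js_j^k$ is a polynomial in $q(z)$. Its degree is at most $k/(2l)$, because the roots are $O(|q|^{1/(2l)})$ for large $|q|$. Hence, for each polynomial $p(z,s)$, the average $\frac1{2l}\sum_jp(z,s_j)$ is a polynomial in $z$ of degree at most $\deg p$, and it is real if $p$ is real. This gives
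\begin{equation}\label{lift}
\En(q^\beta,E)=\En(|T_l(s)|^{2\beta},E').
\end{equation}
Apply (\ref{bw}) to the averages of the powers $p^k$, and use the identity $\limsup_k|\sum_ja_j^k|^{1/k}=\max_j|a_j|$. We obtain $V_{E'}(z,s)\le V_E(z)$ on $Y$. The opposite inequality is obvious, and $V_{E'}=\infty$ off $Y$.

Let $(x_0,s_0)\in E'$ and $q(x_0)=0$. Then $s_0$ is a simple zero of $T_l$, so every $z$ near $x_0$ lifts to a point $(z,s)\in Y$ near $(x_0,s_0)$. At such points
$$|\Im\sqrt{q(z)}|=|\Im T_l(s)|=(1+o(1))|T_l'(s_0)\Im s| .$$
Lemma \ref{l3}, applied to $E'$, now gives
$$\max_{v\in\Om_{E'}(x_0,s_0)}|T_l'(s_0)v_{d+1}|=\limsup_{z\to x_0,\ z\notin E}\frac{|\Im\sqrt{q(z)}|}{V_E(z)} .$$
It remains to apply Theorem \ref{th2} to the right-hand side of (\ref{lift}). \hfill$\Box$

{\bf Proof of Theorem \ref{th4}}. An affine change of variable multiplies both sides by the same factor. For the upper estimate assume that $E\subset[0,\pi]$, and let $\mu>\sup_E\la_E$. Given $f\in W^r$, extend $f^{(r)}$ from $[0,\pi]$ to a $\pi$-antiperiodic function. Its $2\pi$-periodic $r$-th primitive $\tilde f$ with mean zero belongs to $W^r$. It is bounded independently of $f$, and on $[0,\pi]$ it differs from $f$ by a polynomial of degree less than $r$.

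By the Favard--Akhiezer--Krein theorem (see \cite[Section 5.5]{tim}), there is a trigonometric polynomial $S$ of degree at most $n/\mu$ with $|\tilde f-S|\le K_r(\mu/n)^r$. It has $O(n)$ terms with bounded coefficients. Lemma \ref{l4} with $q(x)=x/\mu$ and a partition of unity give $\En(S,E)=O(n^{-\infty})$, uniformly in $f$. This proves the upper estimate.

For the lower estimate take $x_0\in E$ with $\la_E(x_0)>0$, and normalize so that $x_0=0$ and $\la_E(0)=1$. For $\beta>1$ let $\varphi$ be the periodic function with mean zero such that $\varphi^{(r)}(t)=\mathrm{sgn}\sin\beta t$. Its range is $[-K_r\beta^{-r},K_r\beta^{-r}]$.

Suppose that $F$ is entire of exponential type at most $1$ and $\varphi-F$ is bounded on $\R$. Average $F$ over translations by multiples of $2\pi/\beta$ and pass to a subsequence. The limit is $2\pi/\beta$-periodic and of type less than $\beta$, hence constant, and its distance from $\varphi$ is at most that of $F$. So $\sigma(\varphi)=K_r\beta^{-r}$.

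The functions $f_n(x):=n^{-r}\varphi(nx)$ belong to $W^r$. Let $p_n$ be their best approximations on $E$. Lemma \ref{l5}, applied to $P_n(w):=n^rp_n(w/n)$ along a suitable subsequence, gives $\liminf n^r\En(f_n,E)\ge K_r\beta^{-r}$. Let $\beta\to1$. \hfill$\Box$

{\bf Example}. The function $f(x_1,x_2):=x_2^2/|x|$, $f(0):=0$, is homogeneous of degree $1$ and real-analytic off the origin. We construct a set
$$E=[-1,1]\times\{0,1/k_1,1/k_2,\ldots\},\quad k_j\in\N,\ k_1<k_2<\ldots,$$
for which $n\En(f,E)$ has no limit.

Since $kf(t/k,1/k)=(1+t^2)^{-1/2}$, Lemma \ref{l5} for the interval $[-1,1]$ gives, for any choice of the $k_j$,
$$\liminf_{j\to\infty}k_j\mathcal E_{k_j}(f,E)\ge\sigma\big((1+t^2)^{-1/2}\big)>0 .$$
The last number is positive because $(1+t^2)^{-1/2}$ is not entire.

Suppose that $k_1,\ldots,k_j$ have been chosen. The function $f$ is analytic on each of the segments forming $[-1,1]\times\{0,1/k_1,\ldots,1/k_j\}$. By Lagrange interpolation in $x_2$, it can be approximated on their union at a geometric rate. So there are $n_j>j$ and $p\in\PP_{n_j}$ with $|f-p|<1/(jn_j)$ there. Choose $k_{j+1}$ so large that this inequality also holds on $[-1,1]\times[0,1/k_{j+1}]$. For the resulting set, $n_j\mathcal E_{n_j}(f,E)\to0$.

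\end{document}
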